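# A one-step recursion for distances in directed Bernoulli graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barbour and Reinert approximate the joint law of the two directed distances between two random vertices of a sparse Bernoulli digraph, with error $O(n^{-1/2}\log n)$. We give a short proof: the probability and its approximation satisfy the same one-step recursion, up to errors that sum geometrically. The proof also removes the factor $\log n$, which was expected to be necessary. In one range of parameters the original formula needs two corrections, and we show that both are unavoidable.

## 1. The result

### Setting

In the digraph $\mathcal{DG}(n,m/n,\theta)$, each pair of the $n$ vertices is joined independently with probability $m/n$. Each edge is independently made bidirectional with probability $\theta\in[0,1]$, and otherwise gets one uniformly chosen direction. Put
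$$a=m(1+\theta)/2,\qquad b=m\theta .$$
A given arc is present with probability $a/n$, and two opposite arcs are both present with probability $b/n$. Note that $b\le a\le m\le 2a$. Let $D(v,w)$ be the directed distance from $v$ to $w$.

We assume throughout that $n\ge m$ and $1+\delta\le a\le\Delta$, where $\delta>0$. The letter $C$ denotes constants that depend only on $\delta$ and $\Delta$. We write $z^\pm=\max(\pm z,0)$.

Consider the following branching process. Each individual has a *type*, which is a nonempty subset of the two *colours* $\{1,2\}$. It has $\mathrm{Po}(m)$ children. Each child is independently offered $\{1\}$, $\{2\}$ or $\{1,2\}$, with probabilities $\frac{1-\theta}2,\frac{1-\theta}2,\theta$, and keeps the offered colours that its parent has. Colourless children are discarded.

A *population* $x$ is a vector of counts of the three types, and $|\cdot|$ is the $\ell^1$ norm. Let $x^{(1)},x^{(2)},x^{(3)}$ be the numbers of individuals that have colour 1, colour 2, and both colours. Thus an individual of type $\{1,2\}$ is counted in all three. Set
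$$(\mu_1,\mu_2,\mu_3)=(a,a,b),\qquad(\sigma_1,\sigma_2,\sigma_3)=(1,1,-1),\qquad
I=\begin{cases}\{1,2,3\}&\text{if } b>\sqrt a,\\ \{1,2\}&\text{if } b\le\sqrt a.\end{cases}$$

Let $Z_j$ be generation $j$, starting from one individual of type $\{1,2\}$. Then $(Z_j^{(i)})_{j\ge0}$ is an ordinary Galton–Watson process with $\mathrm{Po}(\mu_i)$ offspring. We use one classical fact [4, Chapter I, Theorems 5.1 and 8.1]: if $\mu_i>1$, the martingale $\mu_i^{-j}Z_j^{(i)}$ converges almost surely and in $L^2$ to a limit $W_i$, with
$$\mathbb EW_i=1,\qquad \operatorname{Var}W_i=1/(\mu_i-1).\tag{1}$$
For $i\in I$ this variance is at most $C$. Let $\widetilde Z$ be an independent copy of $Z$, with limits $\widetilde W_i$.

**Theorem 1.** *Let $V,V'$ be independent uniform vertices. For integers $k_1,k_2\ge1$, put $k=\max(k_1,k_2)$, $k_3=\min(k_1,k_2)$ and*
$$L=\sum_{i\in I}\sigma_i c_iW_i\widetilde W_i,\qquad c_i=\frac{\mu_i^{k_i+1}}{(\mu_i-1)\,n}.$$
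*Then*
$$\Bigl|\mathbb P\bigl(D(V,V')>k_1,\ D(V',V)>k_2\bigr)-\mathbb E e^{-L^+}\Bigr|\le C\,\frac{a^{k/2}}{n}\Bigl(1+\frac{a^k}{n}\Bigr).\tag{2}$$

Write $r_n=\lfloor\frac12\log_a n\rfloor$ and $k=2r_n+u$. Since $a^{r_n}\le\sqrt n$, the error in (2) is at most
$$C\,a^{u/2}\max(1,a^u)\,n^{-1/2}.\tag{3}$$

### Previous work

Approximations of a single distance in terms of $W\widetilde W$ are known in many models, including the configuration model [5] and the directed configuration model [6].

The best previous result on the joint law is Theorem 3.8 of Barbour and Reinert [1], and theirs is the only proof I know. Their error bound is
$$C\,a^{u/2}\max(1,m^u)\,n^{-1/2}\log n .$$
Their Theorem 1.1 is the undirected case $\theta=1$. As they report, it improves a bound of order $n^{-1/8}$ in [2]. Their Remark 2.5 argues that the order $n^{-1/2}\log n$ should be optimal.

In our notation their approximation is $\mathbb Ee^{-L_{\rm BR}}$, where $L_{\rm BR}$ is $L$ with $c_3$ replaced by $(a/b)c_3$. They also interchange the names of $\widetilde W_1$ and $\widetilde W_2$, which does not affect the law.

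### What is new

The main contribution is the proof. The argument in [1] couples whole neighbourhood processes to a succession of branching processes, through nine lemmas. It then passes to the martingale limits by a five-part decomposition. Here we expose a single layer of edges in the graph (Section 2), and the passage to the limits is a conditional variance estimate (Section 3). No result of [1] is used.

The statements compare as follows.

* **If $b\le\sqrt a$ or $\theta=1$,** then $L_{\rm BR}=L=L^+$. By (3), Theorem 1 gives the theorems of [1] exactly as stated, with the same uniformity and without the logarithm. In particular, the order $n^{-1/2}\log n$ is not optimal, even for $\mathcal G(n,m/n)$.
* **If $\sqrt a<b<a$,** the formula printed in [1] is false. The factor $a/b$ must be removed and the positive part must be taken, as Section 4 proves. Theorem 1 gives the corrected statement, again without the logarithm.

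The three-type process, the threshold $\sqrt a$, and the use of the martingale property to cancel a first-order term come from [1]. Growing the two sides alternately is a standard device; see [5]. Approximate first-step recursions for distances appear in the physics literature, for example in [3].

## 2. One step in the graph

Take disjoint vertex sets $A,B,U$. The vertices of $A$ and $B$ carry types and form populations $x$ and $y$, and $|U|=n-2$. Join every pair of vertices independently as in $\mathcal{DG}(n,m/n,\theta)$.

For $\mathbf k=(k_1,k_2)\in\mathbb Z^2$, again write $k=\max(k_1,k_2)$ and $k_3=\min(k_1,k_2)$, and put $\mathbf k-t=(k_1-t,k_2-t)$. A *$\mathbf k$-link* is a self-avoiding directed path, with interior in $U$, of one of two kinds:

* from $A$ to $B$, of length at most $k_1$, with both ends having colour 1;
* from $B$ to $A$, of length at most $k_2$, with both ends having colour 2.

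Let $f_{\mathbf k}(x,y)$ be the probability that there is no $\mathbf k$-link. It equals 1 if $k\le0$. Reversing all arcs shows that $f_{\mathbf k}(x,y)=f_{\mathbf k}(y,x)$.

We need two union bounds. Fix two endpoints and a pool of at most $n$ possible interior vertices. The expected number of directed paths of length $j$ from one endpoint to the other is at most $n^{j-1}(a/n)^j$. If the path must use a prescribed interior vertex, it is at most $jn^{j-2}(a/n)^j$. Summing over $j\le k$ gives
$$\mathbb P(\text{there is a path of length}\le k)\le \frac{Ca^k}{n},\qquad
\mathbb P(\text{there is one through a prescribed vertex})\le \frac{Cka^k}{n^2}.\tag{4}$$

**Lemma 2.** *Let $k\ge1$, and let $X$ be the offspring of the population $x$ in the branching process. Then*
$$\bigl|f_{\mathbf k}(x,y)-e^{-h}\,\mathbb Ef_{\mathbf k-1}(X,y)\bigr|\le C|x|^2|y|\,\frac{ka^k}{n^2},
\qquad\text{where}\quad h=\frac1n\sum_{i\le 3:\ k_i\ge1}\sigma_i\mu_i\,x^{(i)}y^{(i)} .$$

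*Proof.* There are three approximations, each within the stated error.

*Links of length one.* A pair in $A\times B$ supplies such a link with some probability $q\le m/n$, independently of all other pairs. By inclusion–exclusion over the two arcs of each pair, $\sum q=h$. So the probability of no such link is $\prod(1-q)$, which differs from $e^{-h}$ by at most $\sum q^2\le C|x||y|/n^2$.

Longer links use no pair in $A\times B$. By independence, it remains to compare $\mathbb Ef_{\mathbf k-1}(X,y)$ with the probability $g$ that there is no longer link.

*Moving one step.* Reveal the arcs between $A$ and $U$. Give a vertex of $U$ colour 1 if it receives an arc from a vertex of $A$ with colour 1. Give it colour 2 if it sends an arc to a vertex of $A$ with colour 2. Let $A'\subseteq U$ be the set of coloured vertices, and $X'$ its population.

A longer link exists exactly when there is a $(\mathbf k-1)$-link between $A'$ and $B$ with interior in $U$. All arcs within $U\cup B$ are still unrevealed.

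Now add a set $A''$ of $|X'|$ fresh vertices, with independent edges, and use $(U\setminus A')\cup A''$ instead of $U$ as the pool of interior vertices. The conditional probability of no link becomes exactly $f_{\mathbf k-1}(X',y)$. This exchange matters only if a link, for one of the two pools, has an interior vertex in $A'\cup A''$. There are at most $2|X'||y|$ choices of endpoints and direction, and $2|X'|$ choices of that vertex. So (4) gives
$$|g-\mathbb Ef_{\mathbf k-1}(X',y)|\le C\,\mathbb E|X'|^2\,|y|\,\frac{ka^k}{n^2}\le C|x|^2|y|\,\frac{ka^k}{n^2}.$$
The last step holds because $|X'|$ is at most the number of edges between $A$ and $U$, a binomial variable with mean at most $m|x|$.

*Replacing $X'$ by $X$.* Regard each edge between $v\in A$ and $w\in U$ as a child of $v$. The child is offered colour 1 if $v\to w$, and colour 2 if $w\to v$. The resulting population $X^\circ$ is generated just as $X$ is, with $\mathrm{Bi}(n-2,m/n)$ in place of $\mathrm{Po}(m)$.

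The populations $X'$ and $X^\circ$ differ only through vertices of $U$ joined to $j\ge2$ vertices of $A$. Each such vertex contributes at most $j+1\le3\binom j2$ to $|X'-X^\circ|$. Hence
$$\mathbb E|X'-X^\circ|\le 3n\tbinom{|x|}2(m/n)^2 .$$
Bernoulli and Poisson variables of mean $p$ can be coupled with mean absolute difference $2(e^{-p}-1+p)\le p^2$. Adding $n-2$ such pairs and a further $\mathrm{Po}(2m/n)$ variable couples the two family sizes with mean absolute difference at most $(m^2+2m)/n$. Give the common children the same offers. Altogether, $\mathbb E|X'-X|\le C|x|^2/n$.

Finally, adding one individual to the first argument of $f_{\mathbf k-1}(\cdot,y)$ changes its value by at most the probability that this individual is an end of a link. By (4), that probability is at most $C|y|a^k/n$. Therefore
$$|\mathbb Ef_{\mathbf k-1}(X',y)-\mathbb Ef_{\mathbf k-1}(X,y)|\le C|x|^2|y|\,a^k/n^2.\qquad\square$$

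## 3. Proof of Theorem 1

From now on all random variables belong to the two branching processes. We let them take steps alternately:
$$X_t=Z_{\lceil t/2\rceil},\qquad Y_t=\widetilde Z_{\lfloor t/2\rfloor}.$$
Write $\mathbb E_t$, $\operatorname{Var}_t$, $\operatorname{Cov}_t$ and $\operatorname{sd}_t$ for mean, variance, covariance and standard deviation given $(X_s,Y_s)_{s\le t}$. Put
$$P_{t,i}=X_t^{(i)}Y_t^{(i)},\qquad S_t=|X_t|+|Y_t|,\qquad T_t=|X_t||Y_t|S_t .$$
Since $|Z_j|\le Z_j^{(1)}+Z_j^{(2)}$, (1) gives $\mathbb E|Z_j|^2\le Ca^{2j}$. By independence of the two processes,
$$\mathbb ES_t\le Ca^{t/2},\qquad \mathbb ET_t\le Ca^{3t/2}.\tag{5}$$
For $0\le t<k$, define
$$h_t=\frac1n\sum_{i\in I:\ k_i>t}\sigma_i\mu_iP_{t,i},\qquad
\ell_t=\frac1n\sum_{i\in I:\ k_i>t}\sigma_i\mu_i^{t+1}W_i\widetilde W_i .$$
The negative term of $h_t$ is present only when both positive terms are, and its absolute value is at most each of them. Consequently
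$$0\le\mu_iP_{t,i}/n\le h_t\quad\text{for every index } i \text{ in the sum.}\tag{6}$$

We compare the two sequences
$$F_t=f_{\mathbf k-t}(X_t,Y_t)\qquad\text{and}\qquad \Phi_t=\mathbb E_tR_t,\quad\text{where}\quad R_t=\exp\Bigl(-\sum_{t\le s<k}\ell_s^+\Bigr).$$
Both equal 1 at $t=k$. We claim that both $G=F$ and $G=\Phi$ satisfy, for $0\le t<k$,
$$\mathbb E\bigl|G_t-e^{-h_t}\,\mathbb E_tG_{t+1}\bigr|\le C\varepsilon_t,\qquad
\varepsilon_t=a^{t/2}\Bigl(\frac1n+\frac{(k-t)a^k}{n^2}\Bigr).\tag{7}$$

**The recursion for $F$.** Using the symmetry of $f$, apply Lemma 2 with $\mathbf k-t$ to the side that moves next. The error is at most $CT_t(k-t)a^{k-t}/n^2$, whose mean is at most $C\varepsilon_t$ by (5).

The exponent $h$ in the lemma equals $h_t$ if $b>\sqrt a$. Otherwise these two nonnegative numbers differ by at most $bP_{t,3}/n$, whose mean is $b^{t+1}/n\le Ca^{t/2}/n$. This proves (7) for $F$.

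**The recursion for $\Phi$.** Fix $i\in I$ and condition on the history up to time $t$. By the branching property, $\mu_i^tW_i\widetilde W_i$ is a product of two independent sums, consisting of $p=X_t^{(i)}$ and $q=Y_t^{(i)}$ independent copies of $W_i$. With $v=\operatorname{Var}W_i$, this product has mean $pq=P_{t,i}$ and variance
$$(p^2+vp)(q^2+vq)-p^2q^2=vpq(p+q+v)\le CP_{t,i}S_t .$$
Summing over $i$, and using (6) for the last bound, we obtain
$$\mathbb E_t\ell_t=h_t,\qquad \operatorname{sd}_t(\ell_s)\le \frac{Ca^{s-t}\sqrt{T_t}}{n}\quad(t\le s<k),\qquad \operatorname{Var}_t\ell_t\le \frac{Ch_tS_t}{n}.\tag{8}$$
Since $4h_t\ell_t^-\le(\ell_t-h_t)^2$, it follows that
$$\mathbb E_t\ell_t^-\le CS_t/n.\tag{9}$$
This includes the case $h_t=0$, where (8) forces $\ell_t=0$ almost surely.

Now $R_t=e^{-\ell_t^+}R_{t+1}$, so
$$\Phi_t-e^{-h_t}\mathbb E_t\Phi_{t+1}
=\operatorname{Cov}_t\bigl(e^{-\ell_t^+},R_{t+1}\bigr)+\bigl(\mathbb E_te^{-\ell_t^+}-e^{-h_t}\bigr)\mathbb E_tR_{t+1}.$$
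A 1-Lipschitz map does not increase standard deviation. By Cauchy–Schwarz, the covariance is therefore at most $\operatorname{sd}_t(\ell_t)\sum_{t<s<k}\operatorname{sd}_t(\ell_s)$ in absolute value.

For the other term, note that $\mathbb E_t(\ell_t^+-h_t)=\mathbb E_t\ell_t^-$ and $|\ell_t^+-h_t|\le|\ell_t-h_t|$. Taylor expansion at $h_t$ gives
$$\bigl|\mathbb E_te^{-\ell_t^+}-e^{-h_t}\bigr|\le\mathbb E_t\ell_t^-+\tfrac12\operatorname{Var}_t\ell_t .$$
Using $0\le R_{t+1}\le1$, (8) and (9), we get
$$\bigl|\Phi_t-e^{-h_t}\mathbb E_t\Phi_{t+1}\bigr|\le C\Bigl(\frac{S_t}n+\frac{a^{k-t}T_t}{n^2}\Bigr).$$
By (5), this proves (7) for $\Phi$.

**Conclusion.** Subtract the two recursions. Since $h_t\ge0$,
$$\mathbb E|F_t-\Phi_t|\le\mathbb E|F_{t+1}-\Phi_{t+1}|+C\varepsilon_t .$$
As $\sum_{j\ge1}ja^{-j/2}\le C$, it follows that
$$|F_0-\Phi_0|\le C\sum_{t<k}\varepsilon_t\le C\,\frac{a^{k/2}}n\Bigl(1+\frac{a^k}n\Bigr).$$

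At $t=0$, each of $A$ and $B$ is a single vertex with both colours. So $F_0$ is the probability in (2) conditional on $V\ne V'$, and this conditioning changes it by at most $1/n$.

Finally, summing the geometric series gives
$$L-\sum_{t<k}\ell_t=\frac1n\sum_{i\in I}\frac{\sigma_i\mu_i}{\mu_i-1}W_i\widetilde W_i ,$$
whose absolute value has mean at most $C/n$. For $z\ge0$ we have $|e^{-z}-e^{-L^+}|\le|z-L|$. Hence, by (9) and (5),
$$\bigl|\Phi_0-\mathbb Ee^{-L^+}\bigr|\le\mathbb E\Bigl|\sum_{t<k}\ell_t^+-L\Bigr|\le\frac Cn+\sum_{t<k}\mathbb E\ell_t^-\le \frac{Ca^{k/2}}n .$$
This proves (2). $\blacksquare$

## 4. Why the printed formula must be corrected

This section is not needed for Theorem 1. The factor $a/b$ arises in [1] because every potential connecting edge is assigned probability $a/n$. A pair that can complete a path in either direction actually does so with probability $m/n=(2a-b)/n$. A separate difficulty is that the limiting exponent can be negative.

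**Proposition 3.** *Fix $m$ and $\theta$ with $\sqrt a<b<a$, for example $m=4$ and $\theta=\frac12$. Put $\beta=\log b/\log a\in(\frac12,1)$.*

1. *For all $n,k_1,k_2$, we have $\mathbb Ee^{-L_{\rm BR}}=\mathbb Ee^{-L}=\infty$.*
2. *For $k_1=k_2=2r_n$ and large $n$, the probability in (2) differs from $\mathbb Ee^{-L_{\rm BR}^+}$ by at least a positive constant times $n^{\beta-1}$. This is of larger order than $n^{-1/2}\log n$.*

*Proof.* (1) Since $L_{\rm BR}\le L$, it suffices to treat $L$. As $b<a$, we can choose $j\ge1$ with
$$\eta:=c_3b^{-2j}-(c_1+c_2)a^{-2j}>0 .$$
Let $E_N$ be the event that, in both processes, each generation before $j$ has one individual, generation $j$ has $N$ individuals, and all of these have both colours. Then
$$\mathbb P(E_N)=\Bigl((be^{-m})^{j-1}e^{-m}\,b^N/N!\Bigr)^2=e^{-O(N\log N)}.$$
Given $E_N$, the law of large numbers shows that $W_i/N$ and $\widetilde W_i/N$ tend to $\mu_i^{-j}$ in probability. So $L/N^2\to-\eta$ in probability. For large $N$ we obtain
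$$\mathbb Ee^{-L}\ge\tfrac12\,\mathbb P(E_N)\,e^{\eta N^2/2},$$
and the right side tends to infinity.

(2) The preceding argument also shows that, with positive probability, all six variables $W_i,\widetilde W_i$ are positive. Fix $K$ so that, with positive probability, they all lie in $[1/K,K]$. This event does not depend on $n$.

For $k_1=k_2=2r_n$ we have $c_1=c_2\asymp1$ and $c_3\asymp n^{\beta-1}\to0$. On the chosen event and for large $n$, both $L$ and $L_{\rm BR}$ are therefore positive and uniformly bounded, and
$$L-L_{\rm BR}=(a/b-1)\,c_3W_3\widetilde W_3\asymp n^{\beta-1}.$$
Since $L_{\rm BR}\le L$ everywhere, $\mathbb Ee^{-L_{\rm BR}^+}-\mathbb Ee^{-L^+}$ is at least a positive constant times $n^{\beta-1}$. By Theorem 1, $\mathbb Ee^{-L^+}$ is within $O(n^{-1/2})$ of the true probability. $\square$
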